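# Slow depressing synapses keep a spiking network balanced without strong external currents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Short-term depression of excitatory-to-excitatory synapses has been proposed as a way of balancing a network that receives only weak external currents. The evidence so far comes from simulations and mean-field approximations. We prove that the mechanism works for stochastic integrate-and-fire neurons on a frozen random graph, sparse or dense, with $K$ synapses of order $1/\sqrt K$ per neuron. The key condition is that the fast fraction $q$ of the depressing excitation be smaller than an explicit ratio $\theta$ of the couplings. For any coupling strength and any nonzero initial activity, the mean inputs then stay of order one, and the rates stay away from zero, for a time $\exp(N^{1/4})$ in a network of size $N$. The threshold $q=\theta$ is sharp. We also show that, without a slow component, a broad class of heterogeneous balanced states of the associated rate model is unstable in the thermodynamic limit.

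**The classical theory of cortical balance needs a strong external drive, which experiments do not support. Synaptic depression can replace this drive in the equations for the average currents, but a network need not settle on a solution of those equations. We show that the outcome depends on synaptic kinetics. Purely fast excitation can turn the balanced state into a saddle. Mostly slow excitation lets the network generate its own drive, and balance then becomes a theorem about the microscopic spiking dynamics.**

In a balanced network, excitatory and inhibitory currents of order $\sqrt K$ cancel up to a remainder of order one [1]. With static synapses, finite rates require external currents of order $\sqrt K$, an assumption questioned on experimental grounds [2,3]. Short-term plasticity makes the balance equations nonlinear [4]. Politi and Torcini [5] observed that short-term depression (STD) of excitatory-to-excitatory synapses therefore allows nonzero rates with weak external currents. They supported this with simulations of spiking networks and a self-consistent argument that neglects fluctuations. Angulo-Garcia and Torcini [6] carried the idea to rate neurons, analysed the stability of the homogeneous fixed point, and described a chaotic balanced state by dynamical mean-field theory.

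The rigorous results known to us concern other regimes. MacLaurin and Vilanova [7] obtain finite-time limits for all-to-all networks that start on a locally stable balanced manifold. Cormier, Löcherbach and Schmutz [8] give a local stability criterion for one population with STD and couplings of order $1/N$. Neither shows that STD creates and maintains balance.

In this paper we first identify an obstruction: heterogeneity can destabilize the self-sustained state at a rate of order $\sqrt K$. We then remove it by giving the depressing synapses a slow component, and prove a global result for the finite network. The stabilizing role of slow (NMDA) excitation is due to Wang [9] and to Lim and Goldman [10], and it was combined with STD in population rate models in Ref. [11]. The obstruction, the sharp threshold and the proof of self-sustained balance at large $K$ are, to our knowledge, new.

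### The model

There are two populations, $a=e,i$, of $N$ neurons each, and $\langle\cdot\rangle$ is the average over a population. Time is in units of the membrane time constant. Neuron $j$ fires at the instantaneous rate $\lambda^a_j=f_a(v^a_j)$, and $S_j^a(t)$ counts its spikes. In vector notation,

$$
\begin{aligned}
dv^e&=(\omega^e-v^e)\,dt-\delta\,dS^e+W^{ee}\big[q\,x\,dS^e+(1-q)\,s\,dt\big]-W^{ei}dS^i,\\
dv^i&=(\omega^i-v^i)\,dt-\delta\,dS^i+W^{ie}dS^e-W^{ii}dS^i,
\end{aligned}\tag{1}
$$

$$
dx=\frac{1-x}{\tau_d}\,dt-u\,x\,dS^e,\qquad \tau_s\,ds=-s\,dt+x\,dS^e. \tag{2}
$$

Products of vectors are componentwise, and factors multiplying $dS$ are evaluated just before the spike. The constant $\delta\ge0$ is a reset by subtraction. The variable $x_j$ is the synaptic efficacy of Ref. [12], with $0<u<1$. A fraction $q\in[0,1]$ of the released excitation acts at once, and the rest is delivered by the slow current $s_j$. We assume $1<\tau_s\le\tau_d$. In Refs. [5,6] all synapses share the same kinetics, which corresponds to $q=1$.

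The external currents $\omega_j^a(t)$ may depend on the neuron and on time, with $|\omega_j^a|\le\Omega$. The gains $f_a$ are $C^1$, increase from $0$ at $-\infty$ to a finite value $F_a$ at $+\infty$, and satisfy $0<f_a'\le\gamma f_a$. A logistic function of any steepness is allowed.

Of the frozen couplings we require only that

$$
W^{ab}=g_{ab}\frac{\sqrt K}{N}\,\mathbf 1\mathbf 1^{T}+V^{ab},\qquad \|V^{ab}\|\le\sigma, \tag{3}
$$

with $g_{ab}>0$, $1\le K\le N$, and $\|\cdot\|$ the operator norm. The main example is $W^{ab}=g_{ab}A^{ab}/\sqrt K$, where $A^{ab}$ is an Erdős–Rényi matrix of mean in-degree $K\ge\ln N$. Then $\|A^{ab}-\mathbb EA^{ab}\|\le C\sqrt K$ with probability tending to one (Theorem 5.2 of Ref. [13], applied to the associated bipartite graph), so Eq. (3) holds.

Initial conditions satisfy $|v^a_j|\le\Omega$, $0\le x_j\le 1$ and $0\le u\tau_ss_j\le1-x_j$. The last inequality holds whenever $s_j$ and $x_j$ result from an earlier spike train.

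Let $n^a$, $n^x$ and $w$ be the integrals over $[0,t]$ of $dS^a$, $x\,dS^e$ and $s\,dt'$ against the kernel $e^{-(t-t')}$. Put $n^*=qn^x+(1-q)w$. The fields $\nu_a=\langle n^a\rangle$ are the population rates averaged over one membrane time. Integrating Eq. (1) gives the exact decomposition $v_j^a=m_a+\xi_j^a+h_j^a$, with

$$
m_e=\sqrt K\,\big[g_{ee}\langle n^*\rangle-g_{ei}\nu_i\big],\qquad m_i=\sqrt K\,\big[g_{ie}\nu_e-g_{ii}\nu_i\big], \tag{4}
$$

$$
\xi^e=V^{ee}n^*-V^{ei}n^i-\delta n^e,\qquad \xi^i=V^{ie}n^e-V^{ii}n^i-\delta n^i. \tag{5}
$$

The term $h_j^a$ collects the external current and the initial potential, and $|h_j^a|\le\Omega$. As in Ref. [5], the network is *balanced* if the mean inputs $m_a$ stay bounded as $K\to\infty$ while the rates do not vanish.

### Self-consistent approach

In a stationary balanced state both brackets in Eq. (4) tend to zero. The mean efficacy of a spike, $\langle xf_e\rangle/\langle f_e\rangle$, must then equal

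$$
\theta=\frac{g_{ei}\,g_{ie}}{g_{ee}\,g_{ii}}. \tag{6}
$$

This is the condition found in Ref. [5]. It does not address stability.

Suppose that all potentials of each population are shifted by the same small amount. Over times of order $1/\sqrt K$ the efficacies are frozen, and the two shifts evolve under $\sqrt K\,\mathcal M$, where

$$
\mathcal M=\begin{pmatrix}q\,g_{ee}\langle xf_e'\rangle&-g_{ei}\langle f_i'\rangle\\ g_{ie}\langle f_e'\rangle&-g_{ii}\langle f_i'\rangle\end{pmatrix},\qquad
\det\mathcal M=g_{ee}g_{ii}\langle f_e'\rangle\langle f_i'\rangle\,(\theta-q\theta'), \tag{7}
$$

and $\theta'=\langle xf_e'\rangle/\langle f_e'\rangle$. Balance fixes the efficacy weighted by the rate, whereas stability involves the efficacy weighted by the susceptibility.

For $q=1$ and identical neurons the two coincide, and the determinant vanishes. With heterogeneity, weakly active neurons have both the largest efficacy and the largest relative susceptibility $f'/f$. This gives $\theta'>\theta$ and a saddle.

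We make this precise for the *rate model*, obtained from Eqs. (1,2) by setting $q=1$, $\delta=0$ and replacing $dS$ with $\lambda\,dt$. Apart from the population sizes, which play no role, this is the model of Ref. [6].

**Proposition 1.** *Let the gains be positive and bounded, with positive, bounded, continuous derivatives, and let $f_e'/f_e$ be strictly decreasing. Consider states of the rate model with $K\to\infty$ and $\langle (v^a)^2\rangle$ bounded, whose empirical distributions converge to a law $\mathsf E$. Assume that*

*(a) $g_{ee}\mathsf E[xf_e]=g_{ei}\mathsf E[f_i]$ and $g_{ie}\mathsf E[f_e]=g_{ii}\mathsf E[f_i]$;*

*(b) $v^e$ is not constant, and $\mathsf E[x\,|\,v^e]$ is strictly decreasing in $v^e$.*

*Then the Jacobian of the network has a real eigenvalue $(\Lambda+o(1))\sqrt K$ with $\Lambda>0$. Moreover, there are arbitrarily small uniform shifts, independent of $K$, that grow to a fixed size in a time $O(K^{-1/2})$.*

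*Condition (b) holds for every sequence of equilibria whose limiting $v^e$ is not constant. It also holds for every stationary mean-field state in which $v^e(t)$ is Gaussian with a continuous, nonnegative, nonzero autocovariance.*

Logistic and error-function gains both qualify. The proposition spares the homogeneous fixed point, in agreement with Ref. [6]. It applies to the chaotic mean-field solution of that work whenever its autocovariance is nonnegative. Being asymptotic, it does not contradict simulations at finite size.

Equation (7) also suggests the remedy. Since $\theta'\le1$, the determinant is positive in *every* microscopic state if $q<\theta$. The slow current then acts on the fast dynamics like the external drive of Ref. [1], and STD regulates its amplitude. This reasoning is heuristic; the next theorem does not rely on it.

### Mean firing rates

We assume

$$
q<\theta<1,\qquad F_e>\frac{1-q}{(\theta-q)\,u\tau_s},\qquad g_{ii}F_i>g_{ie}F_e. \tag{8}
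$$

The last two inequalities ask that the maximal rates be large enough. For $u=1/2$ and $\theta=1/4$, as in Ref. [5], and with $q=0$ and $\tau_s=100$ ms, the first of them reads $F_e>80$ Hz. No smallness condition is imposed on the couplings, the disorder $\sigma$ or the reset $\delta$. Let $T_N=\exp(N^{1/4})$.

**Theorem 2.** *Assume (8) and fix $D_0>0$. There are constants $L,t_0,K_0,C_0$, and a constant $\nu_->0$ independent of $D_0$, with the following property. For $K_0\le K\le N$, any couplings satisfying (3), and any initial condition with $\langle s(0)\rangle\ge D_0$, with probability at least $1-1/T_N$:*

*(i) $|m_a(t)|\le L$ and $\langle v^a(t)^2\rangle\le L^2$ for $a=e,i$ and all $t\le T_N$;*

*(ii) $\nu_e(t),\,\nu_i(t)\ge\nu_-$ for $t_0\le t\le T_N$;*

*(iii) for $1\le t\le T_N$,*

$$
\frac{\langle S^e(t)\rangle}{t}\le\left[\tau_d\ln\frac{1-(1-u)\theta}{1-\theta}\right]^{-1}+C_0\left(\frac1{\sqrt K}+\frac1t\right). \tag{9}
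$$

By (i), the brackets in Eq. (4) are $O(K^{-1/2})$ at every instant. This is the scaling seen numerically, on average, in Ref. [5]. By (ii), each of the currents that cancel is of order $\sqrt K$, even if the external currents are zero or negative.

The leading term of Eq. (9) is the rate of identical, periodically firing neurons. For $u=1/2$, $\theta=1/4$ and $\tau_d=1$ s it is the self-consistent value $6.487$ Hz of Ref. [5]. The proof of (iii) uses only balance and the depression rule. It therefore explains why the rates extrapolated there from simulations, $5.78$ and $5.72$ Hz, lie below that value.

### Fluctuations

The recurrent noise survives the limit. On an Erdős–Rényi graph with $K\gg\ln N$, each inhibitory spike changes $K(1+o(1))$ excitatory potentials by $g_{ei}/\sqrt K$. Averaged over the population, the squared jumps add up to $g_{ei}^2\langle S^i(t)\rangle(1+o(1))$. By (ii) this grows at a rate that does not vanish with $K$.

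Theorem 2 allows bounded collective oscillations. When the disorder is weak, their amplitude is small and the rate is explicit.

**Theorem 3.** *In the setting of Theorem 2, for each $\varepsilon>0$ there are $\Delta>0$, $t_\varepsilon$ and $K_\varepsilon$ with the following property. If $K\ge K_\varepsilon$, $\sigma+\delta\le\Delta$ and $|\omega_j^e-\omega_k^e|\le\Delta$ for all $j,k$, then, with the same probability,*

$$
|\nu_e(t)-\nu_*|\le\varepsilon,\qquad \nu_*=\frac{1-\theta}{u\,\theta\,\tau_d},\qquad t_\varepsilon\le t\le T_N. \tag{10}
$$

*The value of $\Delta$ is unchanged if all $g_{ab}$ are multiplied by a common factor.*

By the last statement, Erdős–Rényi networks with a small enough, $K$-independent coupling prefactor meet the condition on $\sigma$. The rate $\nu_*$ coincides with the homogeneous fixed point of Ref. [6]. Here it attracts the spiking network from any nonzero initial activity.

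### Robustness of the mechanism

Theorem 2 uses the connectivity only through Eq. (3). It therefore covers unequal weights, reciprocal connections and any other structure with a bounded centered part. Different excitatory and inhibitory in-degrees rescale the columns of $g$ and leave $\theta$ unchanged.

The condition on the kinetics, by contrast, cannot be relaxed.

**Theorem 4.** *Let $\theta<q\le1$, and suppose that $x_j(0)\ge x_0>\theta/q$ for all $j$. For every $L$ and all sufficiently large $K\le N$, with probability at least $1-1/T_N$, $\max_a|m_a(t)|>L$ at some time $t\le1$.*

Thus $q=\theta$ is the exact boundary for balance at all times and from all initial conditions.

### Conclusions

Depression provides a nonzero solution of the balance equations, as proposed in Ref. [5]. We have shown that slow excitation makes the network remain balanced, for arbitrary coupling strength and for times exponentially long in $N^{1/4}$. Without it, heterogeneity destabilizes the rate model at large connectivity.

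Our neurons fire stochastically and the fast synapses are instantaneous. Neither the theorems nor Proposition 1 decide the large-$N$ behaviour of the deterministic oscillators with $\alpha$-pulses simulated in Ref. [5]. Near-stationarity is proved only for weak disorder, and we have not estimated $K_0$.

## Supplementary Material

### Noise and Disorder

Let $F=\max_aF_a$ and $\eta=N^{-1/16}$. Constants $C$ may depend on the parameters, including upper bounds for $\sigma$, $\delta$ and $\Omega$, but not on $N$, $K$ or $D_0$. The symbol $o(1)$ denotes a quantity that vanishes as $K\to\infty$, uniformly in $N\ge K$, in $t\le T_N$, and on the event of Lemma 5. It may depend on $D_0$ and on $L$. We write

$$
r_a=\langle\lambda^a\rangle,\quad y=\langle x\lambda^e\rangle,\quad D=\langle s\rangle,\quad X=\langle x\rangle,\quad Q=\langle(\xi^e)^2\rangle+\langle(\xi^i)^2\rangle .
$$

The variable $\varphi_j=1-x_j-u\tau_ss_j$ does not jump, and

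$$
\dot\varphi_j=-\varphi_j/\tau_d+u(1-\tau_s/\tau_d)\,s_j. \tag{S1}
$$

Hence $\varphi_j\ge0$ and $s_j\le D_+:=1/(u\tau_s)$. Since $D$ and $\nu_a$ jump only upwards, for $t'\le t$,

$$
D(t')\le e^{(t-t')/\tau_s}D(t),\qquad \nu_a(t')\le e^{t-t'}\nu_a(t). \tag{S2}
$$

Define martingales by

$$
dM_a=\langle dS^a-\lambda^adt\rangle,\quad dM_x=\langle x(dS^e-\lambda^edt)\rangle,\quad dP_a=\langle\min(n^a,N^{1/4})(dS^a-\lambda^adt)\rangle .
$$

**Lemma 5.** *For large $N$, with probability at least $1-1/T_N$, the following hold on $[0,T_N]$. The increments of $M_e,M_i,M_x$ over intervals of length at most $1/\sqrt K$ are at most $\eta/\sqrt K$. Those of $P_a$ over intervals of length at most $1$ are at most $\eta$. All $n_j^a$ are at most $N^{1/4}$.*

*Proof.* A martingale with jumps at most $J$ and predictable variation at most $V$ leaves $(-\epsilon,\epsilon)$ with probability at most $2\exp[-\epsilon^2/(2V+2J\epsilon)]$ [14].

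For the $M$'s, use a grid of spacing $1/\sqrt K$, with $J=1/N$, $V=F/(N\sqrt K)$ and $\epsilon=\eta/(3\sqrt K)$. For $P_a$, use a unit grid, with $J=N^{-3/4}$, $V=FN^{-1/2}$ and $\epsilon=\eta/3$. In both cases the exponent is at least $c\,\eta^2\sqrt N=cN^{3/8}$.

Each spike train is dominated by a Poisson process of rate $F$. It has more than $N^{1/4}/3$ spikes in a given unit cell with probability at most $\exp(-cN^{1/4}\ln N)$. If this never happens, then $n_j^a\le N^{1/4}$. A union bound over cells and neurons concludes the proof. ∎

From now on we work on this event, and all arguments are deterministic. The $M$'s have increments at most $2\eta$ over intervals of length at most $1$. If a function $M$ has increments at most $\epsilon$ over intervals of length at most $1/\mu$, integration by parts gives

$$
\Big|\int_0^te^{-\mu(t-t')}dM(t')\Big|\le3\epsilon. \tag{S3}
$$

**Lemma 6.** *For any $q\in[0,1]$,*

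$$
Q\le C(\sigma+\delta)^2(\nu_e+\nu_i+D+\eta)\le C(\sigma+\delta)^2. \tag{S4}
$$

*Moreover $r_a\ge f_a(m_a)/C$. For every $\epsilon>0$ there are constants $\ell_\epsilon$ and $C_\epsilon$ such that*

$$
m_a\le-\ell_\epsilon\Rightarrow r_a\le\epsilon,\qquad m_a\ge\ell_\epsilon\Rightarrow r_a\ge F_a-\epsilon, \tag{S5}
$$

$$
r_e-y\le C_\epsilon(1-X)\,r_e+\epsilon Q. \tag{S6}
$$

*Proof.* By (S3), $\nu_a\le F+C\eta$. Each neuron obeys $d(n^2)=-2n^2dt+(2n+1)\,dS$. By (S2) and (S3),

$$
\langle(n^a)^2\rangle(t)\le\nu_a(t)+2F\int_0^te^{-2(t-t')}\nu_a(t')\,dt'+C\eta\le(2F+1)\nu_a(t)+C\eta .
$$

We also have $n^x\le n^e$, $\langle w^2\rangle\le D_+\langle w\rangle$ and, by (S2),

$$
\langle w\rangle\le \tau_sD/(\tau_s-1). \tag{S7}
$$

Equations (3) and (5) now give (S4). Chebyshev's inequality and $|h|\le\Omega$ give (S5).

At least half of the neurons of each population have $\xi_j^2\le2Q$. Since $f_a'\le\gamma f_a$, it follows that $r_a\ge f_a(m_a)/C$.

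Finally, distinguishing whether $(\xi^e_j)^2\le F/\epsilon$ or not,

$$
\lambda_j^e\le e^{\gamma(\Omega+\sqrt{F/\epsilon})}f_e(m_e)+\epsilon(\xi_j^e)^2 .
$$

Multiply by $1-x_j$, average, and use $f_e(m_e)\le Cr_e$ to obtain (S6). ∎

Let $\kappa=g_{ei}/g_{ii}$. The inhibitory field cancels in the combination

$$
z=m_e-\kappa m_i=g_{ee}\sqrt K\,\big[q\langle n^x\rangle+(1-q)\langle w\rangle-\theta\nu_e\big]. \tag{S8}
$$

With $B=\theta r_e-qy-(1-q)D$, we have

$$
dz=-z\,dt-g_{ee}\sqrt K\,[B\,dt+\theta\,dM_e-q\,dM_x].
$$

Hence, as long as $|m_e|,|m_i|\le L$,

$$
\int_IB\,dt=o(1)\quad\text{on every interval $I$ of length at most }1. \tag{S9}
$$

### Confinement of the Mean Inputs

**Lemma 7.** *Assume (8). For each $D_*>0$ there is $L$ such that, for large $K$, the bound $D\ge D_*$ on $[0,t_1]\subset[0,T_N]$ implies $|m_e|,|m_i|\le L$ on $[0,t_1]$.*

*Proof.* The martingale parts of $m_e$ and $m_i$ are $\sqrt K\,\tilde M_e$ and $\sqrt K\,\tilde M_i$, where $\tilde M_e=qg_{ee}M_x-g_{ei}M_i$ and $\tilde M_i=g_{ie}M_e-g_{ii}M_i$. Set

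$$
U_a=\sqrt K\int_0^te^{-\sqrt K(t-t')}d\tilde M_a .
$$

By Lemma 5 and (S3), $|U_a|\le C\eta$. The variables $\mu_a=m_a-U_a$ are absolutely continuous and start at zero.

Let a prime denote the derivative with respect to $\sqrt K\,t$, and let $\zeta=\mu_e-\kappa\mu_i$. Until some $|\mu_a|$ reaches $K^{1/4}$, the terms $U_a-m_a/\sqrt K$ are $o(1)$, so

$$
\begin{aligned}
\mu_e'&=g_{ee}[qy+(1-q)D]-g_{ei}r_i+o(1),\\
\mu_i'&=g_{ie}r_e-g_{ii}r_i+o(1),\\
\zeta'&=g_{ee}[qy+(1-q)D-\theta r_e]+o(1).
\end{aligned}
$$

Put $c_*=g_{ee}(1-q)D_*>0$. By (8), we can choose $\epsilon$ so small that all the strict inequalities below hold for large $K$. Let $\ell=\ell_\epsilon+1$, so that (S5) applies whenever $|\mu_a|\ge\ell$. Each step exhibits a level beyond which a quantity moves back, and which it therefore cannot cross.

1. If $\mu_i\ge\ell$, then $\mu_i'\le g_{ie}F_e-g_{ii}(F_i-\epsilon)+o(1)<0$. Thus $\mu_i\le\ell$.

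2. If $\zeta\le-(1+\kappa)\ell$, step 1 gives $\mu_e\le-\ell$. Then $\zeta'\ge c_*-g_{ee}\theta\epsilon-o(1)>0$. Thus $\zeta\ge-(1+\kappa)\ell$.

3. If $\mu_e\le-(1+2\kappa)\ell$, step 2 gives $\mu_i\le-\ell$. Then $\mu_e'\ge c_*-g_{ei}\epsilon-o(1)>0$. Thus $\mu_e\ge-(1+2\kappa)\ell$.

4. Let $\Psi=\mu_i+\min(\mu_e,\ell)$. If $\Psi\le-(2+2\kappa)\ell$, step 3 gives $\mu_i\le-\ell$. Where $\mu_e<\ell$, we have $\Psi'\ge c_*-(g_{ei}+g_{ii})\epsilon-o(1)>0$. Almost everywhere on $\{\mu_e\ge\ell\}$, we have $\Psi'=\mu_i'\ge g_{ie}(F_e-\epsilon)-g_{ii}\epsilon-o(1)>0$. Thus $\Psi\ge-(2+2\kappa)\ell$, and so $\mu_i\ge-(3+2\kappa)\ell$.

5. If $\zeta\ge(1+3\kappa+2\kappa^2)\ell$, step 4 gives $\mu_e\ge\ell$. Since $y\le r_e$, we have $\zeta'\le g_{ee}[(1-q)D_+-(\theta-q)(F_e-\epsilon)]+o(1)<0$. Thus $\zeta$ stays below this level, and step 1 gives $\mu_e\le(1+4\kappa+2\kappa^2)\ell$.

These bounds do not depend on $K$. For large $K$ the level $K^{1/4}$ is therefore never reached. ∎

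### Persistence of the Activity

We prove parts (i) and (ii) of Theorem 2. The strategy is that of persistence proofs in population dynamics [15]: a small activity must grow. The constants are chosen before $D_*$ and $L$, which affect only the $o(1)$ terms.

*Low activity implies small disorder.* Suppose that $|m_a|\le L$. Equations (4) and (S8) give

$$
(\theta-q)\nu_e\le(1-q)\langle w\rangle+o(1),\qquad g_{ii}\nu_i=g_{ie}\nu_e+o(1).
$$

With (S4) and (S7), this yields

$$
Q\le C_1D+o(1), \tag{S10}
$$

where $C_1$ does not depend on $L$. This bound prevents a few strongly depressed neurons from carrying the whole activity.

*Recovered synapses imply growth.* Since $(1-q)/(\theta-q)>1$, we can fix $\epsilon,\beta>0$ such that

$$
\frac{(1-\epsilon)(1-q)-\epsilon\theta C_1}{\theta-(1-\epsilon)q}\ge1+\beta .
$$

Suppose that $C_\epsilon(1-X)\le\epsilon$ on $[t,t+1]$. By (S6) and (S10),

$$
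y\ge(1-\epsilon)r_e-\epsilon C_1D-o(1).
$$

Integrate over this interval and eliminate $\int r_e$ using (S9). The result is $\int y\ge(1+\beta)\int D-o(1)$. Since $\tau_s\,dD=(y-D)\,dt+dM_x$, and $D\ge D(t)/e$ on the interval,

$$
D(t+1)\ge\Big(1+\frac{\beta}{e\tau_s}\Big)D(t)-o(1). \tag{S11}
$$

*Low activity lets the synapses recover.* If $D\le D_1$ on $[t-T_1,t]$, the population average of (S1) gives

$$
1-X(t)\le e^{-T_1/\tau_d}+u(\tau_s+\tau_d)D_1 .
$$

Fix $T_1$ and $D_1>0$ so that the right side is at most $\epsilon/C_\epsilon$.

*Closing the argument.* Set

$$
\rho=e^{-(T_1+1)/\tau_s},\qquad D_*=\tfrac12\rho\min(D_0,D_1),
$$

and take $L$ from Lemma 7. Let $t_1$ be the first time at which $D=D_*$, or $T_N$ if there is none before. On $[0,t_1]$ we have $|m_a|\le L$. For large $K$, the inequality (S11) becomes $D(t+1)\ge(1+\beta')D(t)$, with $\beta'=\beta/(2e\tau_s)$.

Take $t\le t_1$ with $D(t)<D_1$. Let $t_-$ be the last earlier time at which $D\ge D_1$, or $0$ if there is none. Because $D$ has no downward jumps, $D(t_-)=D_1$ in the first case. In both cases $D\le D_1$ on $[t_-,t]$.

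If $t<t_-+T_1+1$, then (S2) gives $D(t)\ge\rho D(t_-)$. Otherwise write $t=t'+k$, with $k$ an integer and $t'\in[t_-+T_1,\,t_-+T_1+1)$. The synapses have recovered throughout $[t',t]$, so

$$
D(t)\ge(1+\beta')^k\rho\,D(t_-). \tag{S12}
$$

In every case $D(t)\ge2D_*$. Hence $t_1=T_N$, and the $m_a$ are bounded on $[0,T_N]$. Together with (S4), and after enlarging $L$, this proves (i).

By (S12), $D$ reaches $D_1$ within a time independent of $K$ and $N$. From then on,

$$
D\ge D_-:=\rho D_1 .
$$

One time unit later $\langle w\rangle\ge(1-e^{-1})D_-$. Equation (S8) gives $\theta\nu_e\ge(1-q)\langle w\rangle-o(1)$, and $g_{ii}\nu_i=g_{ie}\nu_e+o(1)$. This proves (ii). The constant $D_-$ does not depend on $D_0$, and it involves the $g_{ab}$ only through their ratios. ∎

### Upper Bound on the Rate

Let $R(t)=\langle\int_0^tx\,dS^e\rangle$. Equation (2) gives $\int_0^tD=R-\tau_s[D(t)-D(0)]$. Equation (S8) gives

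$$
z(t)+\int_0^tz=g_{ee}\sqrt K\,\Big[qR+(1-q)\int_0^tD-\theta\langle S^e\rangle\Big].
$$

By (i), therefore,

$$
R-\theta\langle S^e\rangle=O(1+t/\sqrt K). \tag{S13}
$$

Consider a neuron that fires $n$ times in $[0,t]$, with efficacies $x_1,\dots,x_n$ just before the spikes. The interval between spikes $l$ and $l+1$ is

$$
\tau_d\ln\frac{1-(1-u)x_l}{1-x_{l+1}} .
$$

Define $\Gamma(x)=\ln\{[1-(1-u)x]/(1-x)\}$. Summing the intervals gives

$$
t/\tau_d\ge\sum_{l\ge2}\Gamma(x_l)+\ln u .
$$

The function $\Gamma$ is convex, so $\Gamma(x)\ge\Gamma(\theta)+\Gamma'(\theta)(x-\theta)$. Averaging over neurons,

$$
t/\tau_d\ge\Gamma(\theta)\langle S^e\rangle+\Gamma'(\theta)\big(R-\theta\langle S^e\rangle\big)-C .
$$

With (S13), this is Eq. (9). ∎

### Weak Disorder

We prove Theorem 3. Take $\Delta\le1$, so that $D_-$ can be chosen independently of $\Delta$. By (S4), $\sqrt Q\le C\Delta$. Also $|h^e_j-h^e_k|\le\Delta+2\Omega e^{-t}$. Since $f_e$ is Lipschitz,

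$$
y-Xr_e=\big\langle(x-X)\big(\lambda^e-f_e(m_e+h^e_1)\big)\big\rangle=O(\Delta+e^{-t}).
$$

Using the definition of $B$,

$$
y=D\,G(X)+\frac{X}{\theta-qX}\,B+O(\Delta+e^{-t}),\qquad G(X)=\frac{(1-q)X}{\theta-qX}.
$$

The function $B$ is bounded, and $|X(t)-X(t')|\le C|t-t'|+o(1)$ for $|t-t'|\le 1$. Cut an interval of length at most $1$ into pieces of length at most $b$, and apply (S9) to each. The term containing $B$ integrates to $O(b)+o(1)/b$, which is $o(1)$ if $b\to0$ slowly enough.

Thus $(D,X)$ satisfies the integrated form of

$$
\tau_s\dot D=D\,[G(X)-1],\qquad \dot X=\frac{1-X}{\tau_d}-uD\,G(X), \tag{S14}
$$

with an error $O(\Delta+e^{-t})+o(1)$ per unit time.

These are chemostat equations, for which a Lyapunov function is classical [16]. Here $G$ is increasing and $G(\theta)=1$. The function

$$
H=\int_\theta^X\Big(1-\frac1{G(X')}\Big)dX'+u\tau_s\,(D-\theta\nu_*\ln D)
$$

is proper on $\{D>0,\ 0<X\le1\}$. Along (S14),

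$$
\tau_d\dot H=\Big(1-\frac1G\Big)\big[1-X-(1-\theta)G\big]\le0,
$$

with equality only at $X=\theta$. By LaSalle's principle, $(D,X)=(\theta\nu_*,\theta)$ is globally asymptotically stable. Solutions starting at $X=0$ enter $X>0$ at once, so the attraction is uniform on the compact set $[D_-,D_+]\times[0,1]$.

Given $\varepsilon'>0$, choose $T'$ so that every solution of (S14) starting in this set is within $\varepsilon'$ of the fixed point at time $T'$. The network lies in the set at all late times. Gronwall's inequality on $[t-T',t]$ then places it within $2\varepsilon'$ of the fixed point, provided $\Delta$ is small and $t$ and $K$ are large.

At such times,

$$
r_e=\nu_*+\frac{B}{\theta(1-q)}+O(\varepsilon'+\Delta+e^{-t}).
$$

Integrating against the kernel $e^{-(t-t')}$, and using (S3) and (S9), gives Eq. (10). The choice of $\Delta$ involves the couplings only through $\theta$ and $D_-$. ∎

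### Failure Above the Threshold

We prove Theorem 4. Suppose that $|m_a|\le L$ on $[0,1]$. By Lemma 6, $r_e\ge c(L)>0$ there.

Neurons that have not yet fired still have $x_j\ge x_0$. The fraction that has fired by time $t$ is at most $Ft+2\eta$. Hence $y\ge x_0r_e-F(Ft+2\eta)$, and

$$
-B\ge(qx_0-\theta)\,c(L)-F(Ft+2\eta).
$$

For large $K$, the right side exceeds a positive constant on an interval whose length does not depend on $K$. This contradicts (S9). ∎

### Instability for Equal Kinetics

We prove Proposition 1.

*Sign of the determinant.* Write $f=f_e$, $\chi=f'/f$ and $\bar x(v)=\mathsf E[x\,|\,v^e=v]$. For independent copies $v,\tilde v$ of $v^e$, Chebyshev's symmetrization gives

$$
\mathsf E[xf']\,\mathsf E[f]-\mathsf E[xf]\,\mathsf E[f']=\tfrac12\,\mathsf E\Big[f(v)f(\tilde v)\big(\bar x(v)-\bar x(\tilde v)\big)\big(\chi(v)-\chi(\tilde v)\big)\Big].
$$

This is positive by (b), because $\bar x$ and $\chi$ are both strictly decreasing. By (a), $\mathsf E[xf]=\theta\,\mathsf E[f]$, so $\theta'>\theta$ in the limit. The limit of $\mathcal M$ has negative determinant, and hence a simple positive eigenvalue $\Lambda$.

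*The full Jacobian.* By Eq. (3), the Jacobian in the variables $(v^e,v^i,x)$, divided by $\sqrt K$, equals $YZ^T+O(K^{-1/2})$ in operator norm. The two columns of $Y$ are the normalized uniform vectors of $v^e$ and $v^i$. The matrix $Z$ has bounded norm, and $Z^TY=\mathcal M$. The resolvent

$$
(p-YZ^T)^{-1}=p^{-1}\big[1+Y(p-\mathcal M)^{-1}Z^T\big]
$$

is bounded, uniformly in large $K$, on any small circle around $\Lambda$. The perturbation therefore leaves exactly one eigenvalue inside the circle. It is real because the matrix is real.

*Growth of shifts.* Over times $O(K^{-1/2})$, the efficacies change by $O(K^{-1/2})$. So do the potentials, in root mean square, apart from uniform shifts $\zeta_e,\zeta_i$. By Gronwall's inequality the shifts converge, in the time $\sqrt K\,t$, to a solution of

$$
\begin{aligned}
\zeta_e'&=g_{ee}\mathsf E[xf_e(v^e+\zeta_e)]-g_{ei}\mathsf E[f_i(v^i+\zeta_i)],\\
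\zeta_i'&=g_{ie}\mathsf E[f_e(v^e+\zeta_e)]-g_{ii}\mathsf E[f_i(v^i+\zeta_i)].
\end{aligned}
$$

By (a) the origin is an equilibrium, and by the first step it is a saddle. Shifts on its unstable manifold grow as claimed.

*Validity of (b).* At an equilibrium, $x=1/[1+u\tau_df(v^e)]$, which is strictly decreasing in $v^e$. In a stationary mean-field state,

$$
x(0)=\int_0^\infty\frac{dt}{\tau_d}\,\exp\Big[-\frac t{\tau_d}-u\int_{-t}^0f\big(v^e(t')\big)\,dt'\Big].
$$

Gaussian regression gives $v^e(t')=c(t')\,v^e(0)+v^\perp(t')$. Here $c\ge0$ is the normalized autocovariance, and $v^\perp$ is independent of $v^e(0)$. Since $c>0$ near $t'=0$, the efficacy $x(0)$ is strictly decreasing in $v^e(0)$ for each realization of $v^\perp$. Averaging over $v^\perp$ gives (b). ∎
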